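# Rydberg-mediated microwave-to-optical transduction beyond the cavity linewidths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A passive cavity transducer converts efficiently only over a band set by the narrower of its two cavity linewidths. We show that two auxiliary spin waves per cavity, one damped and one long lived, remove this restriction. For arbitrary fixed linewidths and any chosen bandwidth, we give closed-form drive settings for which the transducer is provably stable. Its spectrum is maximally flat up to an error that stronger driving makes arbitrarily small. It operates continuously, preserves phase, and needs no squeezed input. At fixed decay rates, the residual loss and added noise do not grow with the bandwidth. When these are small, the quantum capacity grows linearly with the bandwidth, whereas that of a passive transducer is bounded by the cavity linewidth. One auxiliary pair on the microwave side suffices to exceed both linewidths.

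---

Linking superconducting processors to optical fibers requires transducers that combine high efficiency, low added noise and large bandwidth [1]. Rydberg ensembles couple to microwave and optical cavities at the same time and have been used for quantum-enabled conversion [2].

Tsiamis, Petrosyan and Sørensen recently showed that the bandwidth of such a device can be tuned by its driving fields [3]. For equal cavity linewidths $\kappa$, their spectrum is maximally flat at a width $\kappa$. Their widest tabulated setting reaches $3.1\kappa$, but the efficiency then dips to $0.56$ inside the band. For unequal linewidths the narrower cavity sets the scale. Additional passive stages [4] cannot remove this limit. Any passive, linear, time-invariant medium between two cavities with port coupling rates $\kappa_{\mu,o}$ obeys the Bode–Fano bound [5,6]

$$
\int d\omega\,\ln\frac{1}{1-\eta(\omega)}\le 2\pi\kappa_{\min},\qquad \kappa_{\min}=\min(\kappa_\mu,\kappa_o),
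\tag{1}
$$

where $\eta$ is the conversion efficiency.

Gain can evade Eq. (1), as in white-light cavities [7], but it brings noise and instability. For a double-pumped gain medium these cancel the sensitivity advantage [8]. This finding concerns sensing, for which gain lines with a transparency window [9] and stable coherent feedback [10] have also been proposed. For signal transfer, the closest earlier work is that of Moiseev *et al.* [11]. They found numerically, for particular parameters, that Raman gain widens the band of a cavity memory up to about ninefold.

Other routes change the setting. Transducer arrays attach more cavities to the lines [12]. Shi and Zhuang place the converter between an external squeezer and a frequency-dependent antisqueezer [13]. This can exceed the linewidth, but a fractional loss $\ell$ on the squeezed path limits $\int\eta\,d\omega$ to $2\pi\kappa_{\min}/\ell$ (Sec. S4).

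In this Letter, we construct a transducer whose bandwidth is independent of both cavity linewidths. We prove its stability and bound its errors uniformly in the bandwidth, with losses included. To our knowledge, no earlier scheme has these properties.

The auxiliary network is the three-mode circuit with a dark Bogoliubov mode used for entanglement generation in Ref. [14]. Enhancing a coupling by a Bogoliubov factor is also a known idea [15], and the passive version of the network is intracavity electromagnetically induced transparency [16]. What is new is an exactly solvable setting in which this network replaces a cavity's linewidth by any chosen value, and the transducer that results.

*System.—* We start from the effective model of Ref. [3], in which microwave and optical cavity modes $a_\mu$ and $a_o$ exchange excitations with a Rydberg spin wave $R$. To cavity $j=\mu,o$ we attach two further spin waves $d_j$ and $c_j$. With all couplings resonant,

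$$
\frac{H}{\hbar}=\sum_{j=\mu,o}\left(\mathcal G_j a_j^\dagger R+\lambda_j a_j^\dagger d_j^\dagger+J_j c_j^\dagger d_j+\mathrm{H.c.}\right).
\tag{2}
$$

Cavity $j$ has a fixed port rate $\kappa_j$ and a fixed intrinsic loss rate $\kappa_j^{\rm i}$. The modes $R$ and $c_j$ decay at rates $\Gamma_r$ and $\Gamma_c\le\Gamma_r$. The modes $d_j$ are damped deliberately, at an adjustable rate $\Gamma_d$. All inputs except the signal are in vacuum. We write

$$
k_j=\kappa_j+\kappa_j^{\rm i}-\Gamma_c,
$$

which we assume positive and which is essentially the total cavity linewidth.

For $\lambda_j<J_j$, the Bogoliubov mode $(J_ja_j+\lambda_jc_j^\dagger)/(J_j^2-\lambda_j^2)^{1/2}$ does not couple to $d_j$. It decays into the port at the enhanced rate $\kappa_jJ_j^2/(J_j^2-\lambda_j^2)$. The port antidamps the second Bogoliubov mode, but that mode hybridizes with $d_j$, which shifts it out of the signal band and damps it. The damping needed for stability therefore does not act on the mode that carries the signal.

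*Impedance matching.—* Choose a bandwidth $B>0$ and a sideband frequency $\nu$, and let $Z_j=B/k_j$. We set

$$
\mathcal G_j^2=\frac{Bk_j}{8},\qquad J_j^2=Z_j\nu^2,\qquad \Gamma_d=2B+\Gamma_c,
$$
$$
\lambda_j^2=|\Lambda_j|,\qquad \Lambda_j=(Z_j-1)\left(\nu^2-\frac{Bk_j}{4}\right).
\tag{3}
$$

If $B<k_j$, the pair-creation term $a_j^\dagger d_j^\dagger$ in Eq. (2) is replaced by the exchange term $a_j^\dagger d_j$. If $B=k_j$, cavity $j$ needs no auxiliary modes. The single small parameter is

$$
\varepsilon=\frac{B\max(B,k_\mu,k_o)}{4\nu^2}.
\tag{4}
$$

Let $\beta=B/2$, $p_j=k_j/2$ and $z=\Gamma_c/2-i\omega$, where $\omega$ is the offset from the cavity resonance. With the settings (3), the susceptibility $\chi_j$ of a cavity dressed by its auxiliary pair splits exactly into two terms (Sec. S1):

$$
T_j\equiv p_j\chi_j=\frac{\beta}{z+\beta}-\frac{(\beta-p_j)\,z}{z^2+(\beta+p_j)z+\nu^2}.
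\tag{5}
$$

The first term is the response of an ordinary cavity of linewidth $B$, apart from the small shift $\Gamma_c$. The second describes damped sidebands near $\pm\nu$ and is of order $\varepsilon$ within the band. Both cavities thus acquire the same linewidth, whatever their bare values. The couplings $\mathcal G_j$ then place the device at the impedance-matched, maximally flat point.

*Efficiency and added noise.—* Our main result is the following. **For every $B>0$ and every $\nu$ with $\varepsilon\le1/16$, the transducer defined by Eqs. (2) and (3) is stable.** If also $\Gamma_r\le B/10$, then for all $|\omega|\le B/2$

$$
\eta(\omega)=\frac{\eta_*}{1+(2\omega/B)^6}\,\frac{1}{|1+\xi|^2|1+\xi'|^2},\qquad |\xi|\le6\varepsilon,\qquad |\xi'|\le\frac{7\Gamma_r}{B},
\tag{6}
$$

with $\eta_*=\kappa_\mu\kappa_o/(k_\mu k_o)$. Over the same band, the normally ordered added noise referred to the input satisfies

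$$
n_{\rm add}(\omega)\le\frac{k_\mu}{\kappa_\mu}\left(33\,\varepsilon+1.4\,\frac{\Gamma_c}{k_\mu}+14\,\frac{\Gamma_c}{k_o}\right).
\tag{7}
$$

The proofs and exact spectra are given in Secs. S2 and S3. The same settings convert in the reverse direction, with $\mu\leftrightarrow o$ in Eq. (7).

When $B$ exceeds both linewidths, $\varepsilon=(B/2\nu)^2$ and the stability condition is simply $\nu\ge2B$. Without loss, take any band of width $W$ and any tolerance $\tau<1$. Choosing $B=W\tau^{-1/6}$ and $\nu$ large gives $|\eta-1|\le2\tau$ and $n_{\rm add}\le\tau$ across that band, however narrow the cavities are.

With loss, two floors remain, and neither depends on $B$. The factor $\eta_*$ is essentially the product of the cavity escape efficiencies. The noise floor is of order $\Gamma_c/k_j$, and is accompanied by a weak gain of the same order, included in $\eta_*$. The much faster decay $\Gamma_d$ enters only the term proportional to $\varepsilon$. Without loss and to leading order in $\varepsilon$, for $B\ge k_{\mu,o}$,

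$$
n_{\rm add}\simeq\frac{2\omega^2}{\nu^2}\left[1-\frac{k_\mu}{B}+\left(1-\frac{k_o}{B}\right)\left(1+\frac{64\omega^4}{B^4}\right)\right].
\tag{8}
$$

*Beyond the passive limit.—* Equation (1) bounds the quantum capacity of a passive transducer by $\kappa_{\min}/\ln2$ qubits per unit time, even with two-way classical communication. In contrast, Eqs. (6) and (7) provide constants $\eta_0<1$ and $n_0$, independent of $B$ for large $B$, such that $\eta\ge\eta_0$ and $n_{\rm add}\le n_0$ for $|\omega|\le B/4$. The unassisted capacity then obeys (Sec. S4)

$$
Q\ge\frac{B}{4\pi}\left[\log_2\frac{\eta_0}{1-\eta_0}-h\!\left(\frac{\eta_0n_0}{1-\eta_0}\right)\right],
\tag{9}
$$

where $h(n)=(n+1)\log_2(n+1)-n\log_2n$. The bracket is positive for small losses and small $\varepsilon$, so $Q$ grows without bound at fixed $\kappa_j$.

The price is gain outside the band, which no stable linear, time-invariant design that beats Eq. (1) with low noise can avoid. Here it appears in the sidebands. For $\nu\gg B$ and negligible loss, the reflection gain at $\pm\nu$ is $(3Z_j-1)^2/(Z_j+1)^2<9$. The associated spontaneous emission should be filtered from the outputs.

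*One auxiliary pair.—* Optical gain can be avoided altogether. Large $\mathcal G_{\mu,o}$ lock the two cavities into one dark mode of linewidth $k_0=2k_\mu k_o/(k_\mu+k_o)$, and a pair attached to the microwave cavity can broaden this mode.

For any $B>k_0$ and $\nu\ge2B$, take $J$, $\Gamma_d$ and $\Lambda$ from Eq. (3) with $k_j\to k_0$. Set $\lambda_\mu^2=(1+k_\mu/k_o)\Lambda$, $\lambda_o=0$ and $\mathcal G_j^2=Kk_j/2$. The device is stable for all sufficiently large $K$ (Sec. S5). As $K\to\infty$, its conversion amplitude tends to $\sqrt{\eta_*}\,T_0$, where $T_0$ is Eq. (5) with $p_j\to k_0/2$. This is a Lorentzian of width $B$ up to corrections of order $\varepsilon$ and $\Gamma_c/B$. For $\Gamma_c\le B/10$, the in-band noise is at most $2(k_\mu/\kappa_\mu)(3\varepsilon+1.4\Gamma_c/k_0)$.

*Experimental considerations.—* The microwave pair could be carried by a second ensemble of $N_a$ atoms, which need not lie in the optical cavity. An off-resonant laser admixes an amplitude $\sin\theta$ of a Rydberg state into the ground state. Emission of a cavity photon takes this state to a *lower* Rydberg level $|d\rangle$. This creates a photon and a spin wave together, with $\lambda_\mu=\sqrt{N_a}\,g_\mu\sin\theta$, where $g_\mu$ is the single-atom coupling. A classical microwave field couples $|d\rangle$ to a third Rydberg level $|c\rangle$ with strength $J_\mu$. A laser coupling $|d\rangle$ to a short-lived state sets $\Gamma_d$. Every rate in Eq. (3) is then controlled by a drive.

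As an example, take the linewidth ratio $0.1$ considered in Ref. [3], with $k_\mu/2\pi=0.1$ MHz and $k_o/2\pi=1$ MHz. Let $\Gamma_c/2\pi=1$ kHz, $\Gamma_r/2\pi=10$ kHz and $\kappa_j^{\rm i}=0$. We choose $B=k_o$, so that only the microwave pair is needed, and $\nu/2\pi=5$ MHz. Equation (3) gives

$$
(\mathcal G_\mu,\ \mathcal G_o,\ \lambda_\mu,\ J_\mu,\ \Gamma_d)/2\pi\simeq(0.11,\ 0.35,\ 15.0,\ 15.8,\ 2.0)\ \text{MHz}.
$$

For the value $g_\mu/2\pi=10$ MHz used in Ref. [3], this requires $N_a\sin^2\theta\simeq2.2$. The closed-form spectra give the following comparison (Sec. S6).

| | Any passive medium | This design |
|---|---|---|
| Band with $\eta\ge0.95$ | $<0.22$ MHz | $\ge0.5$ MHz, with $n_{\rm add}<0.014$ |
| Quantum capacity (qubits/s) | $<0.92\times10^6$ | $>1.6\times10^6$ |

Our proofs concern the linear model (2). As in Ref. [3], Rydberg interactions and saturation are neglected, and the atomic implementation is an estimate. Three effects will limit $B$ in practice.

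First, the couplings grow as $\lambda_j\simeq J_j=B^{3/2}/(2\sqrt{k_j\varepsilon})$. Pump-induced scattering then raises $\Gamma_c$ unless the atom number grows too, which is especially demanding for an optical pair. Second, the ratio $\lambda_j^2/J_j^2$ must be held to an accuracy better than $1/Z_j$ (Sec. S1). Third, $c_j$ holds of order $Z_j$ spontaneously created excitations, so we estimate that linearity requires $N_a\gg Z_j^2$.

*Conclusion.—* A damped spin wave and a long-lived one turn a fixed cavity linewidth into a drive-controlled parameter. This extends tunable Rydberg transduction from bandwidths of the order of the narrower cavity linewidth to arbitrary bandwidths, with proven stability and with error floors independent of the broadening. Only the bosonic couplings in Eq. (2) are used, so the construction also applies to electro-optic and optomechanical converters in which they can be engineered.

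---

# Supplemental Material

## S1. Dressed-cavity response

For $Z_j>1$, the Langevin equations [17] for Eq. (2) are

$$
\begin{aligned}
\dot a_j&=-\tfrac12(\kappa_j+\kappa_j^{\rm i})a_j-i\mathcal G_jR-i\lambda_jd_j^\dagger+\sqrt{\kappa_j}\,a_{j,\rm in}+\sqrt{\kappa_j^{\rm i}}\,l_{j,\rm in},\\
\dot d_j^\dagger&=-\tfrac12\Gamma_dd_j^\dagger+i\lambda_ja_j+iJ_jc_j^\dagger+\sqrt{\Gamma_d}\,d_{j,\rm in}^\dagger,\\
\dot c_j^\dagger&=-\tfrac12\Gamma_cc_j^\dagger+iJ_jd_j^\dagger+\sqrt{\Gamma_c}\,c_{j,\rm in}^\dagger,\\
\dot R&=-\tfrac12\Gamma_rR-i\mathcal G_\mu a_\mu-i\mathcal G_oa_o+\sqrt{\Gamma_r}\,R_{\rm in},
\end{aligned}
\tag{S1}
$$

with $a_{j,\rm out}=a_{j,\rm in}-\sqrt{\kappa_j}\,a_j$. They never couple $a_j$ to $a_j^\dagger$, so the device preserves phase.

Replace $d/dt$ by $s=-i\omega$, and set $z=s+\Gamma_c/2$ and $\delta=(\Gamma_r-\Gamma_c)/2\ge0$. The diagonal terms of the four equations become $z+p_j$, $z+2\beta$, $z$ and $z+\delta$. Eliminating the auxiliary modes gives

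$$
Y_ja_j=-i\mathcal G_jR+\sqrt{\kappa_j}\,a_{j,\rm in}+\sqrt{\kappa_j^{\rm i}}\,l_{j,\rm in}+f_j,
\tag{S2}
$$

$$
Y_j=\chi_j^{-1}=z+p_j-\frac{\Lambda_jz}{Q_j},\qquad Q_j=z^2+2\beta z+Z_j\nu^2,
\tag{S3}
$$

$$
f_j=\frac{\lambda_j}{Q_j}\left(-iz\sqrt{\Gamma_d}\,d_{j,\rm in}^\dagger+J_j\sqrt{\Gamma_c}\,c_{j,\rm in}^\dagger\right).
\tag{S4}
$$

For $Z_j<1$, the same elimination with exchange coupling gives Eq. (S3) with $\Lambda_j=-\lambda_j^2$. In that case $f_j$ contains only annihilation operators. In both cases $\nu^2>\beta p_j$, so $\Lambda_j$ has the sign of $Z_j-1$.

Drop the index $j$. Since $Zp=\beta$, we have $\Lambda=(Z-1)\nu^2-\beta^2+\beta p$, and therefore

$$
\begin{aligned}
P\equiv QY&=z^3+(2\beta+p)z^2+(\nu^2+\beta^2+\beta p)z+\beta\nu^2\\
&=(z+\beta)\left[z^2+(\beta+p)z+\nu^2\right].
\end{aligned}
\tag{S5}
$$

The identity $pQ=\beta[z^2+(\beta+p)z+\nu^2]-(\beta-p)z(z+\beta)$ turns $T=pQ/P$ into Eq. (5).

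With $y=z/\beta$, the inverse response is

$$
\frac1T=(1+y)(1+e),\qquad e=\frac{\beta(\beta-p)}{\nu^2}\,\frac{y(1+y)}{1+w},\qquad w=\frac{\beta p}{\nu^2}\,y(2+y),
\tag{S6}
$$

where $Q=Z\nu^2(1+w)$. By Eq. (4),

$$
\beta^2,\quad \beta p,\quad \beta|\beta-p|\ \le\ \varepsilon\nu^2.
\tag{S7}
$$

An error $\Delta\Lambda$ changes $1/T$ by $-Z(\Delta\Lambda/J^2)\,y/(1+w)$. This gives the accuracy requirement in the main text.

## S2. Stability

Eliminating the auxiliary pairs and then the cavities shows that the characteristic polynomial of the seven-mode drift matrix is $P_\mu P_oF$, where

$$
F=z+\delta+\mathcal G_\mu^2\chi_\mu+\mathcal G_o^2\chi_o=z+\delta+\frac\beta2\,(T_\mu+T_o).
\tag{S8}
$$

By Eq. (S5), $P_j$ has no zero with $\operatorname{Re}z\ge0$. We show that $F$ has none either.

Write $T_j=\beta/(z+\beta)-E_j$, with

$$
E_j=\frac{\beta-p_j}{z+\nu^2/z+\beta+p_j},\qquad E_j(0)=0.
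$$

For $\operatorname{Re}z\ge0$ we have $\operatorname{Re}(z+\nu^2/z)\ge0$. Hence $|E_j|\le|\beta-p_j|/(\beta+p_j)<1$ and $|T_j|<2$.

If $|z|\ge2\beta$, it follows that $|F|>|z+\delta|-2\beta\ge0$.

If $|z|<2\beta$, the denominator of $E_j$ has modulus at least $|z+\nu^2/z|\ge(\nu^2-4\beta^2)/(2\beta)$. Equation (S7) and $\varepsilon\le1/16$ then give

$$
|E_j|\le\frac{2\varepsilon}{1-4\varepsilon}\le\frac16 .
$$

With $\rho=\operatorname{Re}z\ge0$, we also have

$$
\operatorname{Re}\frac{\beta}{z+\beta}=\frac{\beta(\beta+\rho)}{\beta^2+2\beta\rho+|z|^2}>\frac{\beta+\rho}{5\beta+2\rho}\ge\frac15 .
$$

Thus $\operatorname{Re}T_j>1/30$ and $\operatorname{Re}F>0$.

Every eigenvalue therefore satisfies $\operatorname{Re}s<-\Gamma_c/2$. The inequality is strict, so stability also survives sufficiently small parameter errors.

## S3. Conversion amplitude and added noise

Let $x=2\omega/B$, $u=\Gamma_c/B$ and $v=\Gamma_r/B$. Then $y=u-ix$. Define $m=(v-ix)(1+y)$. Solving Eq. (S2) together with the equation for $R$ gives

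$$
a_{o,\rm out}=S\left\{a_{\mu,\rm in}+\frac{1}{\sqrt{\kappa_\mu}}\left[f_\mu-\sqrt{\frac{k_\mu}{k_o}}\,\bigl(1+2m(1+e_\mu)\bigr)f_o\right]\right\}+\dots,
\tag{S9}
$$

where the omitted terms are annihilation operators of vacuum inputs, and

$$
S=\frac{\sqrt{\kappa_\mu\kappa_o}\,\mathcal G_\mu\mathcal G_o\chi_\mu\chi_o}{F}=\sqrt{\eta_*}\,\frac{\beta T_\mu T_o}{F}.
\tag{S10}
$$

The efficiency is $\eta=|S|^2$. Inserting Eq. (S6) gives, exactly,

$$
\frac{\sqrt{\eta_*}}{S}=(1+y)(1+m)(1+\xi),\qquad
\xi=e_\mu+e_o+e_\mu e_o-\frac{\tfrac12(e_\mu+e_o)+e_\mu e_o}{1+m}.
\tag{S11}
$$

Equations (S4) and (S9) give the exact added noise,

$$
n_{\rm add}=\frac{k_\mu}{\kappa_\mu}\left[n_\mu+|1+2m(1+e_\mu)|^2n_o\right],\qquad
n_j=\frac{\lambda_j^2\left(\Gamma_d|z|^2+J_j^2\Gamma_c\right)}{k_j|Q_j|^2},
\tag{S12}
$$

for $Z_j>1$, and $n_j=0$ for $Z_j\le1$. The lossless expansion of Eq. (S12) is Eq. (8).

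Now assume $|x|\le1$, $0\le u\le v\le0.1$ and $\varepsilon\le1/16$. Then $|y|,|v-ix|<1.005$, $|1+y|<1.487$ and $|2+y|<2.326$. Equations (S6) and (S7) give

$$
|w_j|<0.147,\qquad |e_j|\le1.76\,\varepsilon\le0.11,\qquad |m|<1.5 .
\tag{S13}
$$

*Efficiency.—* Since $1+m=1+v(1+u)-x^2-ix(1+u+v)$, we have

$$
|1+m|^2\ge(1-x^2)^2+x^2\ge\tfrac34 .
$$

Equation (S11) then yields

$$
|\xi|\le1.76\,\varepsilon\left(2.11+1.11\cdot\frac{2}{\sqrt3}\right)<6\varepsilon .
$$

Next, $(1+y)(1+m)=1+y+(v-ix)(1+y)^2$. At $u=v=0$ this equals $D_0=(1-ix)(1-ix-x^2)$, with $|D_0|^2=1+x^6\ge1$. In general it differs from $D_0$ by at most

$$
u+v|1+y|^2+u|x|\,|2+u-2ix|\le u+2.21v+2.9u\le7v .
$$

It therefore equals $D_0(1+\xi')$ with $|\xi'|\le7v$. This proves Eq. (6).

*Noise.—* For $Z_j>1$, use $\lambda_j^2\le(Z_j-1)\nu^2$, $B=Z_jk_j$ and $Q_j=Z_j\nu^2(1+w_j)$ in Eq. (S12):

$$
n_j\le\frac{1-1/Z_j}{|1+w_j|^2}\left(\frac{\Gamma_d}{B}\frac{|z|^2}{\nu^2}+\frac{\Gamma_c}{k_j}\right)\le3\varepsilon+1.4\,\frac{\Gamma_c}{k_j}.
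\tag{S14}
$$

The last step uses $\Gamma_d/B\le2.1$ and $|z|^2/\nu^2\le1.01\varepsilon$.

Finally, $|\operatorname{Re}(1+2m)|\le1.22$ and $|\operatorname{Im}(1+2m)|\le2.4$, so $|1+2m|<2.7$. Hence $|1+2m(1+e_\mu)|^2<(2.7+0.33)^2<10$. Together with Eqs. (S12) and (S14), this proves Eq. (7).

## S4. Passive limits and quantum capacity

For completeness we derive the known bound (1). Consider a stable linear, time-invariant medium with finitely many modes, in which port $j$ couples only to $a_j$. The reflection amplitude is rational, with $r_j=1-\kappa_j/s+O(s^{-2})$.

Write $r_j=\prod_n(s-s_n)/(s-s_n')$, where $\operatorname{Re}s_n'<0$. The expansion at large $s$ gives $\sum_n(s_n-s_n')=\kappa_j$. Integrating factor by factor, symmetrically in $\omega$,

$$
\int d\omega\,\ln|r_j|^{-2}=2\pi\sum_n\left(|\operatorname{Re}s_n'|-|\operatorname{Re}s_n|\right)\le2\pi\kappa_j .
\tag{S15}
$$

Passivity gives $1-\eta\ge|r_j|^2$ for both ports, which proves Eq. (1).

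Equation (S15) holds for active media too. Efficient low-noise conversion makes $|r_o|$ small in the band, by preservation of the output commutator. If the in-band integral exceeds $2\pi\kappa_o$, then $|r_o|>1$ elsewhere, and likewise for $r_\mu$ when conversion is bidirectional.

In our device, $r_j=1-\kappa_j\chi_j(1-\beta T_j/2F)$. At $\omega=\pm\nu$, for $\nu\gg B$ and negligible loss, $T_j\to-(Z_j-1)/(Z_j+1)$ and $\beta/F\to0$. Hence $r_j\to(3Z_j-1)/(Z_j+1)$.

*Entanglement assistance.—* The protocol of Ref. [13] has efficiency

$$
\eta_{\rm EA}=\frac{\eta\,G_s}{G_s(1-t)+t}.
$$

Here $G_s$ is the squeezer gain, $\eta$ is the efficiency of the enclosed passive converter, and $t$ is the transmission of the probe from squeezer to antisqueezer. A path loss $\ell$ implies $t\le1-\ell$, so $\eta_{\rm EA}\le\eta\min(G_s,1/\ell)$. Since $\eta\le-\ln(1-\eta)$, Eq. (1) gives

$$
\int\eta_{\rm EA}\,d\omega\le2\pi\kappa_{\min}\min(G_s,1/\ell).
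$$

In our scheme, loss in the lines only rescales $\eta$ and $n_{\rm add}$ by factors independent of $B$.

*Capacity.—* Following Ref. [4], we integrate the capacity per mode over $d\omega/2\pi$, without an energy constraint. A pure-loss channel has two-way capacity $-\log_2(1-\eta)$ [18]. Equation (1) then gives the passive bound $\kappa_{\min}/\ln2$.

Each frequency component of our device is a phase-insensitive Gaussian channel. Attenuate its output to efficiency $\eta_0$. The result is a thermal-loss channel with environment occupation $\bar n\le\eta_0n_0/(1-\eta_0)$. Its capacity is at least $\log_2[\eta_0/(1-\eta_0)]-h(\bar n)$ [19]. Since $h$ is increasing, integration over $|\omega|\le B/4$ gives Eq. (9).

## S5. One auxiliary pair

Write $p=p_\mu$, $q=p_o$ and $p_0=2pq/(p+q)$. Let $Q_0$, $P_0$ and $\Lambda$ be the quantities of Sec. S1 evaluated at $p_0$. Then $\lambda_\mu^2=\Lambda(p+q)/q$, $\mathcal G_\mu^2=Kp$ and $\mathcal G_o^2=Kq$.

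With $A=(z+p)Q_0-\lambda_\mu^2z$, the characteristic polynomial of the five modes is

$$
\begin{aligned}
\Delta&=(z+\delta)(z+q)A+K\left[qA+p(z+q)Q_0\right]\\
&=(z+\delta)(z+q)A+K(p+q)P_0 .
\end{aligned}
\tag{S16}
$$

The sum of its roots is $-(p+q+\delta+2\beta)$ for every $K$.

As $K\to\infty$, three roots tend to those of $P_0$. These lie in $\operatorname{Re}z<0$ and sum to $-(p_0+2\beta)$. The other two roots diverge and satisfy $z^2[1+O(1/z)]=-K(p+q)$, so they form a complex-conjugate pair. Their real part therefore tends to $-(p+q+\delta-p_0)/2$. This is negative because $p_0\le(p+q)/2$, so the device is stable for all sufficiently large $K$.

The conversion amplitude is

$$
S=\frac{\sqrt{\kappa_\mu\kappa_o\,pq}\,KQ_0}{\Delta}\ \longrightarrow\ \sqrt{\eta_*}\,\frac{p_0Q_0}{P_0}=\sqrt{\eta_*}\,T_0 ,
\tag{S17}
$$

uniformly on bounded frequency intervals.

The only normally ordered noise source is $f_\mu$, and it enters together with the signal. Since $\lambda_\mu^2/k_\mu=2\Lambda/k_0$, the added noise is $2k_\mu/\kappa_\mu$ times the quantity $n_j$ of Eq. (S12) evaluated at $k_0$, for every $K$. Equation (S14), with $\varepsilon=(B/2\nu)^2$, gives the stated bound.

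## S6. Representative parameters

In units of $2\pi\times1$ MHz, the example has $k_\mu=0.1$, $k_o=B=1$, $\Gamma_c=0.001$, $\Gamma_r=0.01$ and $\nu=5$. Thus $\kappa_\mu=0.101$, $\eta_*>1.011$, $\varepsilon=0.01$, $Z_\mu=10$ and $e_o=n_o=0$.

For $|x|\le1/2$, a band of $0.5$ MHz,

$$
|(1+y)(1+m)|^2\simeq1.0222+0.0202x^2+0.0041x^4+x^6<1.044 .
$$

Equation (S6) gives $|w_\mu|<0.0011$ and $|e_\mu|<0.0051$. Here $\xi=e_\mu(m+\tfrac12)/(1+m)$ and $\operatorname{Re}m\ge-1/4$, so $|\xi|\le|e_\mu|$. Hence

$$
\eta>\frac{1.011}{1.044\times1.0051^2}>0.95 .
$$

The first inequality of Eq. (S14) gives

$$
n_{\rm add}<\frac{0.9\,(0.0051+0.01)}{0.997}<0.014 .
$$

With $\eta_0=0.95$ and $n_0=0.014$, the bracket in Eq. (9) exceeds $3.3$, so $Q>1.6\times10^6$ qubits/s.

For a passive medium, Eq. (1) limits the band with $\eta\ge0.95$ to $2\pi\times0.101/\ln20<0.22$ MHz. It limits the capacity to $\kappa_\mu/\ln2<0.92\times10^6$ qubits/s.
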